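\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ol}{\overline}
\newcommand{\lk}{\ell k}
\newcommand{\gab}{g_{ds}^{ab}}
\newcommand{\gS}{g_{ds}^{S}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Optimal abelian bounds on the doubly slice genus}
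\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the doubly slice genus of a coloured link from below using signatures of the jets of its $C$-complex matrix. The case of $0$-jets is the bound of Conway and Orson. We also determine the best lower bound that depends only on the $C$-complex matrix of a link, or on the Seifert form of a knot. For knots and $1$-coloured links, the new signatures compute this optimal bound on $N$-fold connected sums, up to an error bounded independently of $N$. The error cannot be removed, and the statement fails with two or more colours.
\end{abstract}
\maketitle

\section{Introduction}

Let $L=L_1\cup\dots\cup L_\mu$ be a \emph{$\mu$-coloured link}, that is, an oriented link in $S^3$ partitioned into $\mu$ nonempty sublinks. Its \emph{doubly slice genus} $g_{ds}(L)$ is the least total genus of disjoint handlebodies $V_1,\dots,V_\mu\subset S^4$ such that $\partial V_i$ meets the equator $S^3$ transversely in $L_i$. It is infinite if there are no such handlebodies. The definition is due to Livingston and Meier for knots~\cite{LM}, and to Conway and Orson for links~\cite{CO}. This article determines how much abelian invariants can say about~$g_{ds}$.

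\subsection{Set-up and earlier work}
Put $\Lambda=\Z[t_1^{\pm1},\dots,t_\mu^{\pm1}]$, $z_i=(1-t_i)^{-1}$ and $\Lambda_S=\Lambda[z_1,\dots,z_\mu]$, with the involution $\ol t_i=t_i^{-1}$. Two Hermitian matrices over $\Lambda_S$ are \emph{equivalent}, written $A\sim B$, if they become congruent after block sums with copies of $\HH=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. A $C$-complex $F$ for $L$, with generalised Seifert matrices $A^\varepsilon$ and with $c$ connected components, determines matrices
\[
H_F=\sum_\varepsilon\prod_{i=1}^\mu(1-t_i^{\varepsilon_i})A^\varepsilon,\qquad H_L=H_F\oplus 0_{c-1}.
\]
The equivalence class of $H_L$ depends only on $L$; see Subsection~\ref{sub:matrices}. It determines the multivariable signature $\sigma_L(\boldsymbol\omega)=\sign H_L(\boldsymbol\omega)$ and nullity, and also the Alexander module and Blanchfield pairing over $\Lambda_S$~\cite{CF,Co}. If $\mu=1$ and $\theta$ is the Seifert matrix of a connected Seifert surface, then $H_L=(1-t^{-1})\theta+(1-t)\theta^T$.

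The main theorem of Conway and Orson~\cite{CO} is the inequality
\begin{equation}\label{eq:CO}
|\sigma_L(\boldsymbol\omega)|\le g_{ds}(L)\qquad\text{for all }\boldsymbol\omega\in(S^1\setminus\{1\})^\mu,
\end{equation}
which Orson and Powell had proved for knots~\cite{OP}. Jung, Kang and Kim later showed that the same signature bounds a stabilisation invariant which is at most $g_{ds}$~\cite{JKK}. Nonabelian lower bounds for knots were found by Chen, using Casson--Gordon invariants~\cite{Ch}, and by S.-G.~Kim and T.~Kim, using $L^2$-signatures~\cite{KK}. These can be large for algebraically doubly slice knots, so they are complementary to the bounds considered here.

\subsection{Higher signature obstructions}
An \emph{arc} is an involution-preserving ring homomorphism $\gamma\colon\Lambda_S\to\C[[s]]$, where $\ol s=s$. In other words, it is the Taylor series of a smooth path in $(S^1\setminus\{1\})^\mu$. Write $\gamma(H_L)=\sum_j H_js^j$, with $H_j=0$ for $j<0$. For $k\geq 0$, the \emph{$k$-th signature} of $L$ along $\gamma$ is the signature of a block Hankel matrix:
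\[
\sigma^k_L(\gamma)=\sign\,(H_{k-i-j})_{0\le i,j\le k}.
\]
We set $\sigma_L^{-1}=0$. An arc $\gamma'$ is \emph{conjugate} to $\gamma$ if $\gamma'=\iota\circ\gamma$, where $E\subset\C$ is a conjugation-invariant field containing the coefficients of $\gamma$, and $\iota\colon E\to\C$ is an embedding that commutes with complex conjugation. One may always take $\gamma'=\gamma$.

\begin{theorem}\label{thm:bound}
Let $L$ be a coloured link. For all $k\ge0$ and all conjugate arcs $\gamma,\gamma'$,
\[
|\sigma^k_L(\gamma)|+|\sigma^{k-1}_L(\gamma')|\le g_{ds}(L).
\]
\end{theorem}

The case $k=0$ is~\eqref{eq:CO}. For $\mu=1$ and $\omega\in S^1\setminus\{1\}$, write $\sigma^k_L(\omega)$ for the $k$-th signature along $t\mapsto\omega e^{is}$. Call $\omega$ and $\omega'$ \emph{conjugate} if they are equal or have the same minimal polynomial over~$\Q$.

\begin{corollary}\label{cor:s}
A $1$-coloured link $L$ satisfies $\fs(L)\le g_{ds}(L)$, where
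\[
\fs(L)=\max\bigl\{|\sigma^k_L(\omega)|+|\sigma^{k-1}_L(\omega')| \bigm| k\ge0,\ \omega,\omega'\in S^1\setminus\{1\}\text{ conjugate}\bigr\}.
\]
\end{corollary}

For a knot, $\sigma^k_K(\omega)$ is a combination of $\sigma_K(\omega)$ and the signatures of the Blanchfield form studied by Levine~\cite{Le}, which are known to obstruct double sliceness. What is new is that these particular combinations bound the genus. The idea of comparing Galois conjugate points comes from Livingston's work on the $4$-genus~\cite{Li}.

\subsection{The optimal abelian bound}
Taylor found the best lower bound on the $4$-genus that depends only on the Seifert form~\cite{Ta}. Our second result is the counterpart for $g_{ds}$.

\begin{definition}
Consider a bilinear or Hermitian form on a free module. A \emph{labelled basis} is a basis whose elements carry labels $+$, $-$ or $0$, such that the vectors labelled $+$ span an isotropic submodule, as do the vectors labelled $-$. The \emph{defect} $\df$ of the form is the least number of labels~$0$ in a labelled basis. For a $\mu$-coloured link $L$ and a knot $K$, put
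\begin{align*}
\gab(L)&=\min\{\df(A)\mid A\text{ is Hermitian over $\Lambda_S$ and }A\oplus0_{\mu-1}\sim H_L\},\\
\gS(K)&=\min\{\df(\theta)\mid \theta\text{ is an integral Seifert form S-equivalent to one for }K\},
\end{align*}
with $\min\emptyset=\infty$.
\end{definition}

\begin{theorem}\label{thm:optimal}
Let $L$ be a $\mu$-coloured link and let $K$ be a knot.
\begin{enumerate}
\item $\gab(L)$ is the minimum of $g_{ds}(L')$ over all $\mu$-coloured links $L'$ with $H_{L'}\sim H_L$.
\item $\gS(K)$ is the minimum of $g_{ds}(K')$ over all knots $K'$ that are S-equivalent to $K$.
\end{enumerate}
\end{theorem}

In (1), the links $L$ and $L'$ may have different numbers of components. We have $\gab(K)\le\gS(K)$, and we do not know whether equality always holds.

\subsection{Sharpness of the higher signatures}
The higher signatures are computable, whereas $\gab$ and $\gS$ are minima over infinite sets. The best one could hope for is that the two bounds agree. With one colour, this is true asymptotically. Write $\#^NL$ for a connected sum of $N$ copies of $L$, taken along components of the first colour.

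\begin{theorem}\label{thm:sharp}
Let $L$ be a $1$-coloured link and let $K$ be a knot. There are constants $C_L$ and $C_K$ such that the following hold for all $N\ge1$.
\begin{enumerate}
\item $N\fs(L)\le\gab(\#^NL)\le N\fs(L)+C_L$, with equality on the left if $32$ divides $N$.
\item $N\fs(K)\le\gS(\#^NK)\le N\fs(K)+C_K$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:optimal} and~\ref{thm:sharp} immediately show that no further signature bound can be extracted from the Seifert form of a knot.

\begin{corollary}
Let $f$ be a real-valued S-equivalence invariant with $f(K)\le g_{ds}(K)$ and $f(\#^NK)=Nf(K)$ for all knots $K$ and all $N\geq 1$. Then $f\le\fs$.
\end{corollary}

Both the passage to connected sums and the restriction to one colour are necessary.

\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}
\item For every $j$ there is a knot $K$ with $\fs(K)=0$ and $\gab(K)\ge j$.
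\item For every $\mu\ge2$ there is a $\mu$-coloured link $L$ whose higher signatures all vanish, and with $N/2\le\gab(\#^NL)<\infty$ for all $N$.
\end{enumerate}
\end{theorem}

\subsection{Examples}
Example~\ref{ex:exact} gives a slice knot $J$ with $g_{ds}(\#^NJ)=N$ for all $N$, whose Levine--Tristram signature vanishes on the whole circle, including at the roots of the Alexander polynomial. Thus~\eqref{eq:CO} can give $0$ when Theorem~\ref{thm:bound} gives the exact value $N$. Example~\ref{ex:810} obtains the same lower bound from $8_{10}$ and a trefoil.

\subsection*{Organisation}
Section~\ref{sec:forms} compares higher signatures with the defect. Theorems~\ref{thm:bound}, \ref{thm:optimal} and~\ref{thm:sharp} are proved in Sections~\ref{sec:lower}, \ref{sec:realise} and~\ref{sec:sharp} respectively. Section~\ref{sec:examples} contains the examples and the proof of Theorem~\ref{thm:limits}.

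\subsection*{Conventions}
Manifolds are compact and oriented. Lower bounds are proved for locally flat embeddings and all constructions are smooth, so the results hold in both categories. Hermitian forms are linear in the first variable. A submodule is \emph{isotropic} if the form vanishes identically on it. For a Hermitian form $q$ over a field, $\an(q)$ is the dimension of the anisotropic kernel of its nondegenerate part. We often use the identity $z_i+\ol z_i=1$, and we drop the index $i$ when $\mu=1$.

\section{Hermitian forms and higher signatures}\label{sec:forms}

This section shows that the higher signatures are link invariants and that they bound the defect from below.

\subsection{$C$-complex matrices}\label{sub:matrices}
We use the following result of Cimasoni and Florens~\cite[proof of Theorem~2.1]{CF}, whose list of moves was completed by Davis, Martin and Otto~\cite{DMO}. The matrices $H_F$ of any two $C$-complexes for $L$ are related by integral congruences and by the following operations and their inverses:
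\begin{itemize}
\item replacing $H$ by $H\oplus0_1$, when the number of components of the $C$-complex drops by one;
\item replacing $H$ by $\left(\begin{smallmatrix}H&\xi&0\\ \ol\xi^T&\lambda&\alpha\\0&\ol\alpha&0\end{smallmatrix}\right)$, where $\alpha$ is a unit of $\Lambda_S$.
\end{itemize}
The last matrix is congruent to $H\oplus\HH$, since $\alpha$ can be used to clear both $\xi$ and $\lambda=z_1\lambda+\ol{z_1\lambda}$. Hence $H_L$ is well defined up to equivalence. Taking boundary connected sums of $C$-complexes gives $H_{\#^NL}\sim H_L^{\oplus N}$.

\subsection{Higher signatures bound the defect}
Let $E$ be a field of characteristic zero with involution, and let $A=\sum A_js^j$ be a Hermitian $n\times n$ matrix over $E[[s]]$. The matrix $T_k(A)=(A_{k-i-j})_{0\le i,j\le k}$ represents the form on $(E[s]/s^{k+1})^n$ given by the coefficient of $s^k$ in $A(x,y)$. Its isometry class therefore depends only on the isometry class of $A$ modulo $s^{k+1}$. We let $T_{-1}(A)$ be empty.

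By the Gram--Schmidt process, and since symmetric elements of $1+sE[[s]]$ have symmetric square roots, there are nonsingular Hermitian matrices $q_j$ over $E$ with
\begin{equation}\label{eq:diag}
A\cong 0_l\oplus\bigoplus_{j\ge0}s^jq_j.
\end{equation}
For $j\le k$, the nondegenerate part of $T_k(\langle cs^j\rangle)$ is antidiagonal of size $k-j+1$ with entries $c$. So in the Witt group of $E$ we have
\begin{equation}\label{eq:witt}
[T_k(A)]=[q_k]+[q_{k-2}]+[q_{k-4}]+\cdots.
\end{equation}
It follows that $\sigma_L^k(\gamma)$ is an invariant of $L$, and that it is additive under block sums. Also, rescaling $s$ by a nonzero real number changes $\sigma^k_L(\gamma)$ at most by a sign.

If $l=0$ and $q_j$ is empty for $j>k$, then $A$ is Witt equivalent to $s^kT_k(A)\oplus s^{k-1}T_{k-1}(A)$ over $E((s))$. Comparing leading terms shows that $q\oplus sq'$ is anisotropic whenever $q$ and $q'$ are. In this case we therefore have
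\begin{equation}\label{eq:springer}
\an(A)=\an(T_k(A))+\an(T_{k-1}(A)).
\end{equation}

\begin{proposition}\label{prop:defect}
Every Hermitian matrix $A$ over $E[[s]]$ satisfies
\[
\an(T_k(A))+\an(T_{k-1}(A))\le\df(A)\qquad\text{for all }k\ge0.
\]
\end{proposition}

\begin{proof}
Put $d=\df(A)$ and $A'=\bigoplus_{j\le k}s^jq_j$, and let $n'$ be the size of $A'$. Take a labelled basis for $A$ with $d$ labels $0$, and project it to the summand $A'$. The projections of the vectors labelled $+$ pair to zero with one another modulo $s^{k+1}$, and the same holds for $-$. Modulo $s$, the two families together span a subspace of codimension at most $d$. So one family contains $r\ge(n'-d)/2$ vectors that are independent modulo $s$.

Extend these vectors to a basis. In the resulting Gram matrix of $A'$, replace the corresponding $r\times r$ block by zero, and call the result $A''$. Then $A''$ and $A'$ are isometric modulo $s^{k+1}$, so the elementary divisors of $A''$ also divide $s^k$. By~\eqref{eq:witt} and~\eqref{eq:springer}, the left side of the desired inequality equals $\an(A'')$. As $A''$ is nondegenerate and has an isotropic subspace of dimension $r$, we get $\an(A'')\le n'-2r\le d$.
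\end{proof}

\begin{corollary}\label{cor:alg}
For conjugate arcs $\gamma,\gamma'$ we have $|\sigma^k_L(\gamma)|+|\sigma^{k-1}_L(\gamma')|\le\gab(L)$. If $\mu=1$, then $\fs(L)\le\gab(L)$.
\end{corollary}

\begin{proof}
Suppose that $A\oplus0_{\mu-1}\sim H_L$, and apply Proposition~\ref{prop:defect} to $\gamma(A)$ over the field $E$ from the definition of conjugacy. Under any involution-preserving embedding $E\to\C$, the signature of a form $q$ has absolute value at most $\an(q)$. This proves the first statement.

If $\omega$ and $\omega'$ are conjugate, then $\omega\mapsto\omega'$ extends to an embedding of $\Q(\omega,i)$ with $i\mapsto\pm i$. This embedding commutes with complex conjugation and takes $\omega e^{is}$ to $\omega'e^{\pm is}$. The second statement follows.
\end{proof}

\section{A lower bound on the doubly slice genus}\label{sec:lower}

We prove Theorem~\ref{thm:bound} by intersecting the handlebodies with $S^3$. The resulting surface may have closed components, and we deal with these first.

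\subsection{Spanning surfaces}
A \emph{spanning surface} for $L$ is a disjoint union $F=F_1\sqcup\dots\sqcup F_\mu\subset S^3$ with $\partial F_i=L_i$. The $F_i$ may be disconnected and may have closed components. The Seifert form $\theta(x,y)=\lk(x^-,y)$ on $H_1(F)$ is represented by a \emph{coloured matrix}: an integer matrix with coloured index set such that $\theta_{uv}=\theta_{vu}$ whenever $u$ and $v$ have different colours. A coloured matrix $\theta$ determines a Hermitian matrix $P_\theta$ over $\Lambda_S$ by
\[
(P_\theta)_{uv}=z_i\theta_{uv}+\ol z_i\theta_{vu},\qquad\text{where $i$ is the colour of $u$}.
\]
If $x$ and $y$ lie on different components of $F$, then $P_\theta(x,y)=\lk(x,y)$.

\begin{lemma}\label{lem:closed}
If $F$ has Seifert form $\theta$ and has $c$ non-closed components, then $H_L\sim P_\theta\oplus0_{c-1}$.
\end{lemma}

\begin{proof}
If there are no closed components, then $F$ is a $C$-complex and $H_F=u\ol uP_\theta$ with $u=\prod_i(1-t_i)$. So it suffices to show that deleting a closed component $S$, say of colour $i$, preserves the equivalence class of $P=P_\theta$.

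Write $S^3=Y_+\cup_SY_-$, with $Y_+$ on the positive side. Then $H_1(S)=K_+\oplus K_-$, where $K_\pm$ is the kernel of $H_1(S)\to H_1(Y_\pm)$, and $K_\pm$ maps isomorphically to $H_1(Y_\mp)$. For $y\in H_1(S)$ we have $\theta(y,K_+)=0=\theta(K_-,y)$. Thus $K_\pm$ are isotropic, and $P$ pairs them by $\pm z_i$ times the intersection form. So $P$ restricts to a sum of copies of $\HH$ on $H_1(S)\otimes\Lambda_S$.

For a cycle $x$ on $F\setminus S$ that lies in $Y_\pm$, let $\kappa x\in K_\mp$ be homologous to $x$ in $Y_\pm$. For $y\in H_1(S)$, the value $P(\kappa x,y)$ is $\ol z_i\lk(x,y)$ if $x\subset Y_+$, and is $z_i\lk(x,y)$ if $x\subset Y_-$. The orthogonal complement of $H_1(S)$ is therefore spanned by the vectors
\[
\tilde x=x-\ol z_i^{\,-1}\kappa x\quad(x\subset Y_+),\qquad \tilde x=x-z_i^{-1}\kappa x\quad(x\subset Y_-).
\]
If $x$ and $x'$ lie on the same side of $S$, then $\lk(\kappa x,x')=0$, so $P(\tilde x,\tilde x')=P(\tilde x,x')=P(x,x')$. If $x\subset Y_+$ and $x'\subset Y_-$, then $\lk(\kappa x,x')=\lk(x,x')$, so $P(\tilde x,\tilde x')=t_i^{-1}P(x,x')$. Multiplying the vectors $\tilde x$ with $x\subset Y_+$ by $t_i$ identifies the complement with the form of $F\setminus S$.
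\end{proof}

\subsection{Cutting the handlebodies}
The next argument extends to positive genus the one used for doubly slice knots by Sumners~\cite{Su}, and for links in~\cite[Section~5]{CO}.

\begin{proposition}\label{prop:lower}
We have $\gab(L)\le g_{ds}(L)$ for every coloured link $L$, and $\gS(K)\le g_{ds}(K)$ for every knot $K$.
\end{proposition}

\begin{proof}
Let $V=\bigsqcup V_i$ realise $g=g_{ds}(L)<\infty$. By topological transversality~\cite[Section~9.5]{FQ} we may assume that $V$ is transverse to $S^3$. Then $F=V\cap S^3$ is a spanning surface, and it cuts $V$ into pieces $V^\pm$ lying in the two hemispheres. Let $G^\pm$ be the kernel of $H_1(F)\to H_1(V^\pm)$. Two classes in $G^+$ bound $2$-chains in $V^+$, and these become disjoint once one of them is pushed off~$V$. So $G^+$ is isotropic for the Seifert form $\theta$, and likewise $G^-$. Consider the exact sequence
\[
0=H_2(V)\to H_1(F)\to H_1(V^+)\oplus H_1(V^-)\to H_1(V)=\Z^g.
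\]
It shows that $G^+\cap G^-=0$. Suppose that $x\in H_1(F)$ has images $x_\pm\in H_1(V^\pm)$ and vanishes in $H_1(V)$. Then $(x_+,0)$ is the image of some $y\in G^-$, and $x-y\in G^+$. Hence $H_1(F)/(G^+\oplus G^-)$ embeds in $\Z^g$, so it is free of rank at most $g$.

All of these groups split according to colour. Thus $\theta$ has a labelled basis of monochromatic vectors with at most $g$ labels $0$, and this is also a labelled basis for $P_\theta$. The first inequality follows from Lemma~\ref{lem:closed}, because $c\ge\mu$ and zero matrices have defect $0$.

For a knot, let $F_0$ be the non-closed component of $F$. It lies in one of the regions cut out by the closed components, and it does not separate that region. A closed component adjacent to the region can thus be joined to either side of $F_0$ by an arc missing the rest of $F$. So it can be tubed to $F_0$ compatibly with the orientations, which changes neither $H_1(F)$ nor $\theta$. Repeating this gives a connected Seifert surface with form $\theta$.
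\end{proof}

Theorem~\ref{thm:bound} and Corollary~\ref{cor:s} follow from Corollary~\ref{cor:alg} and Proposition~\ref{prop:lower}.

\section{Realising the defect}\label{sec:realise}

We now construct the links needed for Theorem~\ref{thm:optimal}. Subsection~\ref{sub:build} treats Seifert forms in a standard position, and Subsection~\ref{sub:reduce} reduces the general case to this one.

\subsection{Building handlebodies}\label{sub:build}
Let $\theta$ be a coloured matrix, viewed as a form on a lattice $H$. Write $x\cdot y=\theta(x,y)-\theta(y,x)$. We call a pair of $\theta$-isotropic sublattices $G^\pm$ \emph{standard} if $(H,\cdot)$ is an orthogonal sum of monochromatic blocks of the following types, and $G^\pm$ is spanned by the vectors marked $\pm$.
\begin{enumerate}
\item[(a)] A block of rank one, whose generator is unmarked or has one mark.
\item[(b)] A block with symplectic basis $a,b$, where $a$ may be marked $+$ and $b$ may be marked $-$.
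\item[(c)] A block with symplectic basis $a,b,a',b'$, where $a$ is marked $+$ and $a+nb+a'$ is marked $-$, for some $n\in\Z$.
\end{enumerate}

\begin{proposition}\label{prop:build}
Suppose that $G^\pm$ is standard and $G^+\oplus G^-$ has corank $d$. Then $\theta$ is the Seifert form of a $\mu$-component spanning surface for a link $L$ with $g_{ds}(L)\le d$. If $\mu=1$ and there is no block of type \textup{(a)}, then $L$ is a knot.
\end{proposition}

\begin{proof}
Build an abstract surface $F$ from one disc of each colour, by attaching one band for each block (a), two interlaced bands for each block (b), and two such pairs for each block (c). Represent each marked basis vector by the core of its band, closed up in the disc. Represent $a+nb+a'$ by a band sum of the core $a'$ with a simple closed curve of class $a+nb$ in the punctured torus containing $a$ and $b$.

We obtain two families $\Gamma^\pm$, each consisting of disjoint simple closed curves. Every curve in $\Gamma^+$ passes once over a band used by no other curve of $\Gamma^+$. Every curve in $\Gamma^-$ passes once over a band used by no other curve of either family. Call these the \emph{private} bands.

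Embed $F$ in $S^3$ with Seifert form $\theta$, by twisting and linking the bands. Each link $\Gamma^\pm$ then has zero linking numbers and zero surface framings. We make both links slice by string link infection (cf.~\cite{CFT}). Choose a cylinder $D^2\times I\subset S^3$ that meets $F$ in one vertical strip from each private band of $\Gamma^+$, with the curves running upwards. Outside the cylinder, $\Gamma^+$ is a string link $T$ with zero linking numbers. Tie the strips, with zero framings, into the concordance inverse $T^{-1}$. The Seifert form does not change, and $\Gamma^+$ becomes the closure of $TT^{-1}$, which is smoothly slice. Then do the same for $\Gamma^-$. This does not move $\Gamma^+$.

Write $S^4=D^4_-\cup(S^3\times[-1,1])\cup D^4_+$. Choose disjoint slice discs for $\Gamma^\pm\times\{\pm1\}$ in $D^4_\pm$. As the framings vanish, the discs thicken to $3$-dimensional $2$-handles attached to $F\times[-1,1]$. Let $V\subset S^4$ be the resulting $3$-manifold, so that $\partial V$ meets $S^3\times\{0\}$ in $L=\partial F$. The $2$-handles along $\Gamma^-$ cancel the $1$-handles given by their private bands, and then so do those along $\Gamma^+$. Hence $V$ consists of $\mu$ handlebodies of total genus $d$.
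\end{proof}

\subsection{Reduction to standard pairs}\label{sub:reduce}

\begin{lemma}\label{lem:normal}
Let $\theta$ be a Seifert form of a knot, defined on $H$. Any isotropic sublattices $G^\pm$ such that $G^+\oplus G^-$ is a summand of $H$ form a standard pair.
\end{lemma}

\begin{proof}
We use induction on the rank of $U=G^+\oplus G^-$, the case $U=0$ being clear. Choose bases $x_i$ of $G^+$ and $y_j$ of $G^-$ for which $(x_i\cdot y_j)$ is in Smith normal form. Since $(H,\cdot)$ is unimodular, every functional on a summand is given by pairing with a vector of $H$.

If one of these basis vectors is orthogonal to $U$, then it spans a block (b) together with a dual vector orthogonal to the other basis vectors. If $x_1\cdot y_1=1$, then $x_1$ and $y_1$ span a block (b). In both cases we pass to the orthogonal complement.

Otherwise $U$ is nondegenerate of rank $2k$, and the numbers $n_i=x_i\cdot y_i$ satisfy $1<n_1\mid\dots\mid n_k$. Modulo a prime factor of $n_1$, the skew form vanishes on $U$, so $H/U$ has rank at least $2k\ge2$. Put $x=x_k$, $y=y_k$ and $n=n_k$, and let $U_1$ be the span of the other basis vectors. Choose $w\in U_1^\perp$ with $x\cdot w=y\cdot w=1$.

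Since $x\cdot U\subset n\Z$, the class of $w$ in $H/U$ is not divisible by any prime factor of $n$. As $H/U$ has rank at least two, this class is congruent modulo $n$ to a primitive vector. The group $H/(U\oplus U^\perp)\cong U^*/U$ is killed by $n$. So after changing $w$ by an element of $U^\perp$, we may assume that $U\oplus\Z w$ is a summand.

Put $a=x$, $b=w$ and $a'=y-x-nw$. Then $a'$ is orthogonal to $a$, $b$ and $U_1$. Since $U_1\oplus\langle a,b,a'\rangle$ is a summand, there is a vector $b'$ orthogonal to $a$, $b$ and $U_1$ with $a'\cdot b'=1$. These four vectors span a block (c) orthogonal to $U_1$, which completes the induction.
\end{proof}

The next lemma is a version of Higman's linearisation trick that respects labels.

\begin{lemma}\label{lem:linear}
Let $\theta$ be a coloured matrix and let $R$ be a Hermitian matrix over $\Lambda$ of the same size. Suppose that one labelling of the standard basis is a labelled basis for both. Then $P_\theta+R\sim P_{\theta'}$ for a coloured matrix $\theta'$ with a labelled basis extending the given one. Moreover, $\theta'-\theta'^T$ is the sum of $\theta-\theta^T$ and of monochromatic symplectic planes, each having one basis vector labelled $+$ and one labelled~$-$.
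\end{lemma}

\begin{proof}
The ring $\Lambda$ is generated by the elements $z_i^{-1}$ and $\ol z_i^{\,-1}$. So $R$ is the sum of a symmetric integer matrix and of \emph{terms}, each of which adds some $m$ to an entry $(u,v)$ and adds $\ol m$ to the entry $(v,u)$. Here $m$ is an integer times a product of generators, and $u,v$ are neither both labelled $+$ nor both labelled $-$. Symmetric integer matrices $C$, and in particular terms of length zero, can be absorbed into $\theta$, as $P_{\theta+C}=P_\theta+C$. We use induction on the total length of the products.

Consider a term with $m=m'w^{-1}$, where $w\in\{z_i,\ol z_i\}$ and $m'$ is shorter. Delete this term and adjoin basis vectors $a,b$ of colour $i$, with
\[
h(a,b)=w,\qquad h(u,b)=-m',\qquad h(a,v)=1.
\]
The only other new nonzero entries are the conjugates of these. The vectors $a,b$ span a copy of $\HH$, and the form on its orthogonal complement is
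\[
h(x,y)-h(x,b)w^{-1}h(a,y)-h(x,a)\ol w^{\,-1}h(b,y).
\]
This restores the deleted term, so the equivalence class is unchanged. The block on $a,b$ is $P_\eta$, where $\eta$ is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ or its transpose, and the new term at $(u,b)$ is shorter. Finally, we can give $a$ and $b$ opposite signs as labels, so that the label of $b$ differs from that of $u$ and the label of $a$ differs from that of~$v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
By Proposition~\ref{prop:lower} it remains to attain the bounds. For (2), apply Lemma~\ref{lem:normal} and Proposition~\ref{prop:build} to a Seifert form realising $\gS(K)$.

For (1), let $A$ realise $\gab(L)<\infty$, and write it in a labelled basis with $\df(A)$ labels $0$. After multiplying the basis by a power of $\prod_i(1-t_i)$, we may assume that its entries lie in $\Lambda$. Apply Lemma~\ref{lem:linear} with $\theta=0$ and $R=A$, colouring the indices arbitrarily. The labels of $\theta'$ define a standard pair of corank $\df(A)$. Proposition~\ref{prop:build} gives a link $L'$ with $g_{ds}(L')\le\df(A)$, and $H_{L'}\sim A\oplus0_{\mu-1}$ by Lemma~\ref{lem:closed}.
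\end{proof}

For $\mu=1$, call a Hermitian matrix $A$ \emph{admissible} if its entries lie in $z\Lambda$ and the integer matrix $B=((1-t)A)|_{t=1}$ is unimodular. For example, $P_\theta$ is admissible when $\theta$ is a Seifert matrix of a knot. We view $A$ as a form on a free $\Lambda$-module, and write $\df_\Lambda(A)$ for its defect as such.

\begin{corollary}\label{cor:knot}
If $A$ is admissible, then there is a knot $K$ with $H_K\sim A$ and $g_{ds}(K)\le\df_\Lambda(A)$.
\end{corollary}

\begin{proof}
Write $A$ in a labelled basis realising $\df_\Lambda(A)$. The matrix $B$ is skew-symmetric because $\ol z=1-z$. Let $\theta$ be its strictly upper triangular part. Then $P_\theta=zB+\theta^T$, so $R=A-P_\theta$ has entries in $\Lambda$. Now apply Lemma~\ref{lem:linear}, Lemma~\ref{lem:normal} and Proposition~\ref{prop:build}.
\end{proof}

\section{The higher signatures are asymptotically sharp}\label{sec:sharp}

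In this section $\mu=1$. To prove Theorem~\ref{thm:sharp} we must produce large isotropic submodules from bounds on signatures. We do this first over complete local rings, then over $\Q[t^{\pm1}]$, and finally over~$\Z[t^{\pm1}]$.

\subsection{The local problem}
Let $\OO\supset\Q$ be a complete discrete valuation ring with involution, with valuation $\nu$ and uniformiser $\varpi$. A \emph{lattice} is a free $\OO$-module $M$ of finite rank, with a nondegenerate Hermitian form $h$ taking values in the fraction field. Its dual is $M^\#=\{v\mid h(v,M)\subset\OO\}$, and $\an(M)$ is computed over the fraction field. Every lattice has an orthogonal \emph{Jordan splitting} $M=\bigoplus_jM_j$, in which $\varpi^{-j}h$ is a perfect pairing on $M_j$. Put $M_{\le k}=\bigoplus_{j\le k}M_j$.

In an anisotropic space we have
\begin{equation}\label{eq:CS}
2\nu(h(v,w))\ge\nu(h(v,v))+\nu(h(w,w)).
\end{equation}
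Indeed, otherwise the Gram determinant of $v,w$ is $-h(v,w)\ol{h(v,w)}$ times a symmetric element of $1+\varpi\OO$. It is then minus a nonzero norm, so the plane they span contains a nonzero isotropic vector.

\begin{lemma}\label{lem:represent}
Let $c=\ol c$ have valuation $k$, and let $N$ be a lattice with $\varpi^kN^\#\subset N$. If $N\oplus\langle c\rangle$ contains a nonzero isotropic vector, then $h(v,v)=-c$ for some $v\in N$.
\end{lemma}

\begin{proof}
Put $N_0=\varpi^kN^\#$. Then $N=\{v\mid h(v,N_0)\subset\varpi^k\OO\}$, and $h(N_0,N_0)\subset\varpi^k\OO$. If $N$ is anisotropic, then $h(v,v)=-c$ has a solution over the fraction field, and $v\in N$ by~\eqref{eq:CS}.

Otherwise, choose $N_0\subset N_1\subset N$ maximal subject to $h(N_1,N_1)\subset\varpi^k\OO$, and take a primitive isotropic vector $x\in N_1$. Since $\varpi^{-1}x$ cannot be adjoined to $N_1$, there is $y\in N_1$ with $h(x,y)=c$. Take $v=y-\frac{c+h(y,y)}{2c}\,x$.
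\end{proof}

We can now prove a converse to Proposition~\ref{prop:defect}.

\begin{proposition}\label{prop:local}
Suppose that $\an(M_{\le k})\le d$ for all $k$. Then $M$ has isotropic submodules $G^\pm$, with ranks differing by at most one, such that $G^+\oplus G^-$ is a summand of corank at most $d$.
\end{proposition}

\begin{proof}
If $M_k$ contains a nonzero isotropic vector, then it splits off a plane with a basis of two isotropic vectors. We assign one of these to each of $G^\pm$ and remove the plane. So we may assume that each $M_k$ is anisotropic. By~\eqref{eq:CS}, every primitive $v\in M_k$ then has $\nu(h(v,v))=k$. Hence every orthogonal basis of $M_k$ over the fraction field can be rescaled to a basis of $M_k$.

We claim that $M$ has an orthogonal basis $e_1,e_2,\dots$ such that $\nu(h(e_i,e_i))$ is nondecreasing and every initial segment spans a lattice with $\an\le d$. Let $X$ be the anisotropic kernel of $M_{\le k-1}$, and let $j$ be the Witt index of $X\oplus M_k$ over the fraction field. A maximal isotropic subspace projects injectively to both summands. Start the basis of $M_k$ with an orthogonal basis of its projection. Each of these $j$ vectors lowers $\an$ by one. Each remaining vector must raise $\an$ by one, because the final value is $\dim X+\rk M_k-2j$. So $\an$ is largest at one of the two ends, which proves the claim.

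We now add the basis vectors one at a time. Suppose that $G^\pm$ have been found in the span $M'$ of an initial segment. Let $e$ be the next vector, with $c=h(e,e)$ and $k=\nu(c)$. If $G^+\oplus G^-$ has corank less than $d$ in $M'$, we keep the same submodules. Otherwise the corank is $d$, and by symmetry we may assume that $\rk G^+\le\rk G^-$. The lattice
\[
N=(M'\cap(G^+)^\perp)/G^+
\]
has rank $\rk M'-2\rk G^+\ge d$. Thus $N\oplus\langle c\rangle$ has rank greater than $d$ and is Witt equivalent to $M'\oplus\OO e$, so it contains a nonzero isotropic vector.

Every functional on the summand $M'\cap(G^+)^\perp$ extends to $M'$, so $N^\#$ is the image of $M'^\#\cap(G^+)^\perp$. The ordering of the basis gives $\varpi^kM'^\#\subset M'$, and hence $\varpi^kN^\#\subset N$. By Lemma~\ref{lem:represent} there is $v\in M'\cap(G^+)^\perp$ with $h(v,v)=-c$. The submodules $G^+\oplus\OO(e+v)$ and $G^-$ have the required properties in $M'\oplus\OO e$.
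\end{proof}

\subsection{The rational problem}
Let $D$ be $\Lambda$ or $\Lambda_S$, and put $D_\Q=D\otimes\Q$. The fixed ring $D_0\subset D_\Q$ of the involution is a principal ideal domain with fraction field $K_0=\Q(t+t^{-1})$. At a prime $\fp$ of $D_0$, the completion of $D_\Q$ is either a ring $\OO$ as above, or a product of two discrete valuation rings exchanged by the involution. In the second case $\fp$ is \emph{split}. A subscript $\fp$ denotes completion.

\begin{proposition}\label{prop:global}
Let $M$ be a free $D_\Q$-module of rank $d+2r$, where $r\geq0$, with a nondegenerate $\Q(t)$-valued Hermitian form. Suppose that $\an(M)\le d$, and that $\an((M_\fp)_{\le k})\le d$ for all $k$ and all nonsplit $\fp$. Then $\df(M)\le d$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the $K_0$-variety of $r$-dimensional isotropic subspaces of $W=M\otimes\Q(t)$. Over an algebraic closure it becomes the variety of flags of type $(r,r+d)$ in dimension $d+2r$, so it is smooth and geometrically irreducible. It has a $K_0$-point because $\an(M)\le d$.

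For a $K_0$-point $X$, let $\mathcal X_X$ be the open subvariety of subspaces that pair nondegenerately with~$X$. Write $W=(X\oplus X')\perp W_0$, where $X'$ is isotropic and $x_i,x_i'$ are dual bases of $X,X'$. Each point of $\mathcal X_X$ has a unique basis of the form
\[
x_i'+w_i+\sum_j\bigl(c_{ij}-\tfrac12h(w_i,w_j)\bigr)x_j,\qquad w_i\in W_0,\quad c_{ij}=-\ol{c_{ji}}.
\]
So $\mathcal X_X$ is an affine space over $K_0$. By the implicit function theorem, it is dense in $\mathcal X$ over every completion of $K_0$.

Call a pair $X,Y$ of points of $\mathcal X$ over $(K_0)_\fp$ \emph{good at $\fp$} if the sum of $X\cap M_\fp$ and $Y\cap M_\fp$ is direct and is a summand of $M_\fp$. This is an open condition. Good pairs exist at nonsplit primes by Proposition~\ref{prop:local}. At a split prime, $h$ amounts to a bilinear pairing between two free modules over a discrete valuation ring. Choose bases $e_i$ and $f_i$ in which it is diagonal. Then
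\[
\langle e_1,\dots,e_r\rangle\times\langle f_{r+1},\dots,f_{2r}\rangle\quad\text{and}\quad\langle e_{r+1},\dots,e_{2r}\rangle\times\langle f_1,\dots,f_r\rangle
\]
form a good pair.

There are finitely many primes at which $M_\fp$ is not unimodular. By weak approximation in an affine space, some $K_0$-point $X$ belongs to a good pair at each of them. At any other prime, $X\cap M_\fp$ is an isotropic summand of a unimodular form and $2$ is invertible. It therefore has a dual isotropic summand, and the two form a good pair.

Thus, for every $\fp$, the points $Y$ of $\mathcal X_X$ such that $X,Y$ is good at $\fp$ form a nonempty open set. For almost all $\fp$, the vectors $x_i,x_i'$ and a fixed basis of $W_0$ form a basis of $M_\fp$ with integral Gram matrix. For these primes the open set contains all points with integral coordinates. By the Chinese remainder theorem, there is a $K_0$-point $Y$ such that $X,Y$ is good at every prime. Then $M/((X\cap M)\oplus(Y\cap M))$ is torsion-free, and hence free of rank $d$.
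\end{proof}

We check the hypotheses using two known results. The first is Landherr's theorem~\cite[Chapter~10]{Sch}. Over a number field with nontrivial involution, nondegenerate Hermitian forms are classified by dimension, determinant and signatures, and a form of dimension at least three with no definite signature has a nonzero isotropic vector. It follows that
\begin{equation}\label{eq:landherr}
\an(q^{\oplus4})=4\max_\iota|\sign\iota(q)|,
\end{equation}
where $\iota$ runs over the involution-preserving embeddings in $\C$, and an empty maximum is $0$. By the four square theorem, \eqref{eq:landherr} also holds for symmetric forms over $\Q$.

The second is the main theorem of Livingston's paper~\cite{Li}. Given a Hermitian matrix $A$ over $\Q(t)$, let $\ol\sigma(\omega)$ and $J(\omega)$ be half the sum and half the difference of the one-sided limits of its signature function at $\omega\in S^1$. Then
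\begin{equation}\label{eq:livingston}
\an(A^{\oplus4})=4\max\{|\ol\sigma(\omega)|+|J(\omega')|\mid\omega,\omega'\in S^1\text{ conjugate}\}.
\end{equation}
The point $\omega=1$ may be omitted, as the two limits agree there.

\begin{corollary}\label{cor:rational}
Let $\theta$ be the Seifert matrix of a connected Seifert surface for $L$. Then $P_\theta^{\oplus4}$ has defect at most $4\fs(L)$ over $\Lambda_S\otimes\Q$. If $L$ is a knot, the same holds over $\Lambda\otimes\Q$.
\end{corollary}

\begin{proof}
The radical splits off over $D_\Q$ and can be labelled $+$. Let $M$ be the nondegenerate part, and put $d=4\fs(L)$. The rank of $M$ is divisible by four, and it is at least $d$ by~\eqref{eq:witt}. By~\eqref{eq:diag} and~\eqref{eq:witt}, for large even $k$ we have $\ol\sigma(\omega)=\sigma_L^k(\omega)$ and $J(\omega)=\pm\sigma_L^{k-1}(\omega)$. So $\an(M)\le d$ by~\eqref{eq:livingston}. There are three kinds of nonsplit prime to check before Proposition~\ref{prop:global} applies.

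Suppose that the residue field is $E=\Q(\alpha)$, where the class $\alpha$ of $t$ is not $\pm1$. The substitution $t=\alpha\exp((\alpha-\alpha^{-1})s)$ identifies the completion with $E[[s]]$. Each involution-preserving embedding of $E$ in $\C$ turns this substitution into an arc $\omega e^{i\lambda s}$ with $\lambda$ real and nonzero. The points $\omega$ that arise are conjugate to one another. Hence $\an((M_\fp)_{\le k})\le d$ by~\eqref{eq:springer} and~\eqref{eq:landherr}.

At $t=-1$, put $t=-e^x$, so that the completion is $\Q[[x]]$ with $\ol x=-x$. The Jordan components of $P_\theta$ with odd index are hyperbolic. Indeed, a nonzero anisotropic component would give a symmetric element of odd valuation, by~\eqref{eq:CS}. Those with even index have the form $(x\ol x)^{j/2}q_j$, with $q_j$ symmetric over $\Q$. Thus $(M_\fp)_{\le k}$ is Witt equivalent to $q^{\oplus4}$, where $q$ is the sum of the $q_j$ with $j\le k$ even. Setting $x=is$ shows that $\sign q$ is $\sigma_L^k(-1)$ or $\sigma_L^{k-1}(-1)$. So \eqref{eq:landherr} gives the required bound.

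The prime $t=1$ occurs only when $D=\Lambda$ and $L$ is a knot. Since $\theta-\theta^T$ is unimodular, $M_\fp$ then has a single Jordan component, and $\an(M_\fp)\le\an(M)\le d$.
\end{proof}

\subsection{The integral problem}
Two lemmas remove the rational denominators. We continue to let $D$ be $\Lambda$ or $\Lambda_S$, and we put $\HH_z=\left(\begin{smallmatrix}0&z\\ \ol z&0\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:split}
Let $M$ be a free $D$-module with a $zD$-valued Hermitian form such that $M_\Q$ has a labelled basis with $d$ labels $0$. Then $M'=M\oplus\HH_z^{\oplus d}$ has a free submodule $U$ with $M'/U\cong D^d$ and $\df(U_\Q)=0$.
\end{lemma}

\begin{proof}
Let $G^\pm\subset M_\Q$ be spanned by the vectors labelled $\pm$. Choose a surjection $\pi\colon M_\Q\to D_\Q^d$ with kernel $G^+\oplus G^-$, scaled so that $\pi(M)\subset D^d$. Choose $v_i\in M_\Q$ mapping to the standard basis. Let $e_i,f_i$ be the basis of $\HH_z^{\oplus d}$, and extend $\pi$ by $\pi(e_i)=\pi(v_i)$ and $\pi(f_i)=0$. Now $\pi$ maps the span of the $e_i$ isomorphically onto $D^d$, so $U=M'\cap\ker\pi$ is free and $M'/U\cong D^d$.

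Put $e_i'=e_i-v_i$. Then $U_\Q$ is the direct sum of $G^+\oplus\langle e_i'\rangle$ and the isotropic module $G^-\oplus\langle f_i\rangle$. We have $h(f_i,e_j')=\ol z\delta_{ij}$ and $h(f_i,G^+)=0$. Hence the vectors
\[
x-\sum_j\ol z^{\,-1}h(x,e_j')f_j\quad(x\in G^+),\qquad e_i'-\tfrac12\sum_j\ol z^{\,-1}h(e_i',e_j')f_j
\]
span an isotropic complement to $G^-\oplus\langle f_i\rangle$. Their coefficients lie in $D_\Q$ because $\ol z=-tz$.
\end{proof}

\begin{lemma}\label{lem:four}
If $(U,h)$ is a Hermitian form on a free $D$-module and $\df(U_\Q)=0$, then $(U,h)^{\oplus4}\cong(U,-h)^{\oplus4}$.
\end{lemma}

\begin{proof}
Let $p_\pm$ be the projections of $U_\Q$ onto complementary isotropic submodules. Choose an integer $m\geq2$ with $mp_\pm(U)\subset U$. Writing $m-1$ as a sum of four squares gives a quaternionic integer $4\times4$ matrix $X_0$ with $X_0^TX_0=(m-1)I$ and $\det X_0=(m-1)^2$. Its reduction lies in $SL_4(\Z/m)$, so it lifts to some $X\in SL_4(\Z)$.

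The symmetric matrix $\tau=-X^TX$ and its inverse are congruent to $I$ modulo $m$. Therefore
\[
\Phi=p_+\otimes I+p_-\otimes\tau=1+p_-\otimes(\tau-I)
\]
is an automorphism of $U\otimes\Z^4$, with inverse $p_+\otimes I+p_-\otimes\tau^{-1}$. The images of $p_\pm$ are isotropic, so $\Phi$ pulls $h\otimes I$ back to $h\otimes\tau$. This last form is isometric to $-h\otimes I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bounds follow from Corollary~\ref{cor:alg}, as $\fs(\#^NL)=N\fs(L)$. For the upper bounds, take $D=\Lambda_S$ in (1), and $D=\Lambda$ and $L=K$ in (2). Put $d=4\fs(L)$. By Corollary~\ref{cor:rational}, Lemma~\ref{lem:split} applies to $M=P_\theta^{\oplus4}$, and gives $U\subset M'$. By Lemma~\ref{lem:four},
\[
U^{\oplus8}\cong U\otimes\langle1,-1\rangle^{\oplus4}.
\]

Over $\Lambda_S$, the isotropic vectors $(1,1)$ and $(z,-\ol z)$ form a basis of $\langle1,-1\rangle$. So $U^{\oplus8}$ has defect~$0$, and $M'^{\oplus8}\sim H_L^{\oplus32}$ has defect at most $8d=32\fs(L)$. Since the defect is subadditive, (1) follows, with $C_L$ equal to $31$ times the size of $\theta$.

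Over $\Lambda$ we use instead the integral isometry $\langle1,-1,1\rangle\cong\HH\oplus\langle1\rangle$. It gives
\[
U^{\oplus(8j+1)}\cong(U\otimes\HH)^{\oplus4j}\oplus U,\qquad\text{so}\qquad\df_\Lambda(M'^{\oplus(8j+1)})\le8jd+\rk M'.
\]
For $N\ge4$, write $N=4(8j+1)+l$ with $0\le l<32$. The matrix $A=M'^{\oplus(8j+1)}\oplus P_\theta^{\oplus l}$ is admissible and equivalent to $H_K^{\oplus N}$. It satisfies $\df_\Lambda(A)\le N\fs(K)+C_K$, with $C_K$ independent of~$N$. Corollary~\ref{cor:knot} gives a knot $K'$ with $H_{K'}\sim A$ and $g_{ds}(K')\le N\fs(K)+C_K$.

The Blanchfield pairing of a knot is the linking form presented by $H_K$ over $\Lambda_S$, since $1-t$ acts invertibly on the Alexander module. So $K'$ and $\#^NK$ have isometric Blanchfield pairings, and such knots are S-equivalent by Trotter's theorem~\cite{Tr}. Now (2) follows from Theorem~\ref{thm:optimal}, after enlarging $C_K$ to cover $N<4$.
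\end{proof}

\section{Examples}\label{sec:examples}

We first apply the higher signatures where~\eqref{eq:CO} gives no information. We then exhibit links for which the higher signatures are not sharp.

\subsection{Knots with vanishing signature function}
Put $\phi=t-1+t^{-1}$ and $\zeta=e^{\pi i/3}$, so that $\phi$ has simple zeros at $\zeta^{\pm1}$ and $\phi(1)=1$.

\begin{example}\label{ex:exact}
In the basis $z(\phi,1)$, $(1,0)$, the form $\langle\phi^2,-\phi^4\rangle$ has matrix
\[
\begin{pmatrix}0&z\phi^3\\ \ol z\phi^3&\phi^2\end{pmatrix}.
\]
This is admissible, with $\df_\Lambda\le1$. Corollary~\ref{cor:knot} gives a knot $J$ with $H_J\sim\langle\phi^2,-\phi^4\rangle$ and $g_{ds}(J)\le1$. It is slice, since a separating curve on a sphere or torus bounds a disc. Clearly $\sigma_J$ vanishes everywhere, whereas $\sigma_J^2(\zeta)=1$ by~\eqref{eq:witt}. Theorem~\ref{thm:bound} and subadditivity of $g_{ds}$ give $g_{ds}(\#^NJ)=N$. Adding split unknots of new colours gives such examples for every $\mu$.
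\end{example}

\begin{example}\label{ex:810}
The knot $8_{10}$ has Alexander module $\Lambda/(\phi^3)$ and signature $\pm2$~\cite{KI}. Let $K$ be its connected sum with the trefoil of opposite signature. The signature functions of the summands cancel away from $\zeta^{\pm1}$. In the decomposition~\eqref{eq:diag} along $\zeta e^{is}$, the only terms with $j>0$ have rank one and have $j=1$ and $j=3$. Since the signature vanishes on both sides of $\zeta$, we get $\sign q_0=0$ and $\sign q_1=-\sign q_3=\pm1$. So $\sigma_K$ vanishes everywhere and $\sigma_K^1(\zeta)=\pm1$. Hence $g_{ds}(\#^NK)\ge N$.
\end{example}

\subsection{Links with vanishing higher signatures}
Both parts of Theorem~\ref{thm:limits} come from an obstruction over two-dimensional local rings.

\begin{lemma}\label{lem:jet}
Let $(R,\fm)$ be a regular local ring of dimension two with involution, whose residue field $\kappa$ has characteristic different from two. Suppose that $\fm=(x,y)$ with $\ol x=x$ and $\ol y=y$. Let $A=x^2A_1+xyA_2+y^2A_3$, where the $A_i$ are Hermitian of size $n$. If $A\oplus\HH^{\oplus k}\oplus0_l$ has defect at most $d$, then some subspace of $\kappa^n$ of dimension at least $n/2-d$ is isotropic for the reductions of all three $A_i$.
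\end{lemma}

\begin{proof}
Project a labelled basis to $A\oplus\HH^{\oplus k}$ and discard vectors that are redundant modulo~$\fm$. This gives isotropic submodules $G^\pm$ whose reductions are independent, of total dimension at least $n+2k-d$. Suppose that the reduction of $G^\pm$ meets $\kappa^n$ in dimension $r_\pm$, and projects to a subspace $I_\pm\subset\kappa^{2k}$ of dimension $k-k_\pm$. Since $I_\pm$ is isotropic, $k_\pm\ge0$. We have
\[
r_++r_--k_+-k_-\ge n-d,\qquad r_++r_-\le n.
\]
Hence $k_++k_-\le d$, and so $r_++r_--2k_+-2k_-\ge n-2d$. We may assume that $r_+-2k_+\ge n/2-d$.

Choose $r_+$ vectors $(u_i,xa_i+yb_i)\in G^+$ with the $u_i$ independent modulo $\fm$. Pairing them with $G^+$ modulo $\fm^2$ shows that $a_i$ and $b_i$ reduce into $I_+^\perp$. Extend $I_+$ to a Lagrangian $I$, which has codimension $k_+$ in $I_+^\perp$. Among the linear combinations $(u,xa+yb)$ of our vectors, those for which $a$ and $b$ both reduce into $I$ are cut out by at most $2k_+$ linear conditions over $\kappa$. For two such combinations, the pairing of the second coordinates lies in $\fm^3$, and therefore so does $A(u,u')$. The lemma follows, because $x^2,xy,y^2$ are independent in $\fm^2/\fm^3$.
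\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
We prove (1) by a counting argument of the kind used for alternating forms in~\cite{BGH}. Let $j\geq1$, and put $n=10j$ and $r=4j+1$. Choose three Hermitian forms on $\mathbb F_9^n$ independently and uniformly at random. There are fewer than $2\cdot9^{r(n-r)}$ subspaces of dimension $r$, and each is isotropic for all three forms with probability $3^{-3r^2}$. So a common isotropic subspace of dimension $r$ exists with probability less than $2\cdot3^{-5r}$. The first form is singular with probability less than $\frac18\cdot9^n\cdot3^{1-2n}=\frac38$. Thus for some triple neither event occurs. A nonsingular Hermitian form of even rank over $\mathbb F_9$ is hyperbolic, so we may take the first form to be $\HH^{\oplus5j}$.

Identify $\mathbb F_9$ with $\Lambda/\fm$, where $\fm=(3,t^2+1)$, and lift the other two forms to Hermitian matrices $A_2,A_3$ over $\Lambda$. Put $u=2-t-t^{-1}=(z\ol z)^{-1}$ and $\psi=1+cu$, where $c\equiv1\pmod3$ is a large positive integer. Consider
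\[
A=\psi^2\,\HH^{\oplus5j}+3\psi\,uA_2+9\,uA_3.
\]
Multiplying one basis vector of each copy of $\HH$ by $z$ makes $A$ admissible. So $A\sim H_K$ for some knot $K$, by Corollary~\ref{cor:knot}.

On the unit circle we have $\psi\ge1$ and $0\le u/\psi\le1/c$. For large $c$, the matrix $A(\omega)$ is therefore nonsingular of signature zero for every $\omega\in S^1$, and $\fs(K)=0$. On the other hand, $\fm=(\psi,3)$, and both $u$ and $1-t$ are units at $\fm$. Lemma~\ref{lem:jet}, applied over $\Lambda_\fm$, gives $4j\ge5j-\gab(K)$.

For (2), write $t_1-t_1^{-1}=ix$ and $t_2+t_2^{-1}=y$. Then $x,y$ are real local coordinates on the torus at $(t_1,t_2)=(-1,i)$. Setting any other variables equal to $-1$ gives a homomorphism $\Lambda_S\to\C[[x,y]]$. The matrix
\[
A=\begin{pmatrix}x^2&y^2+ixy\\ y^2-ixy&-x^2\end{pmatrix}=x^2A_1+xyA_2+y^2A_3
\]
has entries in $\Lambda$. The proof of Theorem~\ref{thm:optimal}(1) gives a $\mu$-coloured link $L$ with $H_L\sim A\oplus0_{\mu-1}$. In particular, $\gab(\#^NL)$ is finite.

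A nonzero traceless complex Hermitian $2\times2$ matrix is nonsingular and has signature zero. So along any arc, $A$ either vanishes or is a power of $s$ times a unimodular matrix of signature zero. By~\eqref{eq:witt}, all higher signatures of $L$ vanish.

Up to sign and order, $A_1,A_2,A_3$ are the Pauli matrices. They are Hermitian involutions, and the product of any two distinct ones is $\pm i$ times the third. Suppose that $W\subset\C^{2N}$ is isotropic for each $A_i^{\oplus N}$. Then $W$ and its three images under these matrices are mutually orthogonal for the standard inner product, so $\dim W\le N/2$. Lemma~\ref{lem:jet} now gives $N/2\ge N-\gab(\#^NL)$, as required.
\end{proof}

\end{document}
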